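\documentclass[11pt]{amsart}
\usepackage{enumerate, mathrsfs, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\norma}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\acomm}{\mathscr{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QZ}{QZ}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Open subgroups and germs: short proofs]{Open subgroups and germs of automorphisms of simple groups acting on trees: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
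\keywords{tree, totally disconnected locally compact group, simple group, germ of automorphism, iterated wreath product}

\begin{abstract}
Caprace and De Medts proved that a compactly generated simple locally compact group of tree automorphisms with Tits' independence property is never rigid, and they characterised those whose proper open subgroups are all compact. We give short, direct proofs of both theorems. Non-rigidity is witnessed by one explicit involution of a compact open subgroup, and is checked by comparing two distances in the tree. We also reprove their results on germs of automorphisms of Burger--Mozes groups and of iterated wreath products, without the theory of branch groups. One of their decomposition formulas needs an extra hypothesis, which we identify.
\end{abstract}

\maketitle

\section{Introduction}

A connected centre-free simple Lie group can be reconstructed from any neighbourhood of its identity. G.~Willis \cite[Problem~4.3]{Willis} asked whether the same is true in the class $\mS$ of topologically simple, totally disconnected locally compact (t.d.l.c.) groups which are not discrete. Groups of tree automorphisms with \textbf{Tits' independence property} \cite{Tits} supply many members of $\mS$, and P.-E.~Caprace and T.~De Medts \cite{CD} examined how their local and global structures interact. Our purpose is to give short proofs of the main results of that paper, none of whose lemmas we use. All trees are locally finite.

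The first result concerns the action of a vertex stabiliser $G_v$ on the set $E(v)$ of edges at $v$.

\begin{theoremintro}\label{A}
Let $G\in\mS$ be compactly generated and closed in $\Aut(T)$, with Tits' independence property. Suppose that the tree $T$ has no vertex of valence less than $3$ and no proper non-empty $G$-invariant subtree. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item The only non-compact open subgroup of $G$ is $G$ itself.
\item Each $G_v$ is primitive on $E(v)$; the group $G$ is then edge-transitive.
\end{enumerate}
\end{theoremintro}

The proof in \cite{CD} collapses a graph of groups, uses Haar measure to find hyperbolic elements in open subgroups, and studies the minimal subtrees of those subgroups. Reid and Smith \cite[Theorem~1.11]{RS} have a version for arbitrary trees, within their theory of local action diagrams. We keep two ideas from \cite{CD}: an imprimitive local action gives a smaller amalgam, and independence forces open subgroups to contain edge stabilisers. The rest is replaced by the choice of a shortest segment in one direction, and of two distant balls in the other.

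The second result concerns small open subgroups. A t.d.l.c.\ group $G$ is \textbf{rigid} if each isomorphism between compact open subgroups is the restriction of exactly one automorphism of $G$ \cite{BEW}. Two such isomorphisms have the same \textbf{germ} if they agree on an open subgroup, and the germs form a group $\acomm(G)$. Groups with isomorphic compact open subgroups are \textbf{locally isomorphic}.

\begin{theoremintro}\label{B}
If $G\in\mS$ is compactly generated and closed in $\Aut(T)$, with Tits' independence property, then $G$ is not rigid. Moreover, some group in $\mS$ is locally isomorphic to $G$ without being isomorphic to it.
\end{theoremintro}

This is the negative answer to Willis' question given in \cite{CD}. The proof there splits ball stabilisers as direct products and considers all permutations of isomorphic factors. It reaches a contradiction through the Baer--Schreier--Ulam theorem, volume bounds and subgroups of small index in symmetric groups. The work of Garrido and Reid \cite{GR} on piecewise full groups offers another route, through a general structure theory. We also permute factors, but one transposition is enough: we exchange two of three factors placed along the axis of a translation $t$. An automorphism extending this map would send $t$ to a tree automorphism which does not preserve distances.

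The remaining results describe $\acomm(G)$ in examples. We write $U(F)^+$ for the simple Burger--Mozes group with local action $F$ \cite[\S3.2]{BM}.

\begin{theoremintro}\label{C}
Let $F\leq\Sym(d+1)$ be doubly transitive, with $d>1$ and point stabiliser $F_0\leq\Sym(d)$, and put $G=U(F)^+$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item The group $\acomm(G)$ is compactly generated.
\item Some compactly generated rigid group in $\mS$ is locally isomorphic to $G$.
\item The group $F_0$ is its own normaliser in $\Sym(d)$.
\end{enumerate}
Whether or not they hold, the derived group of $\acomm(G)$ is open, abstractly simple and of index at most $2$.
\end{theoremintro}

For a transitive group $D\leq\Sym(d)$, let $W(D)$ be the infinitely iterated wreath product of copies of $D$, acting on $\{1,\dots,d\}^\NN$. We call $D$ \textbf{reduced} if $W(D)$ is not isomorphic, as a group of homeomorphisms, to $W(E)$ for a transitive group $E$ of smaller degree.

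\begin{theoremintro}\label{D}
Let $D\leq\Sym(d)$ be transitive, $d>1$ and $k>0$. Some rigid group $M\in\mS$ has $W(D)^k$ as a compact open subgroup, and the following hold.
\begin{enumerate}[\rm (i)]
\item Every rigid group in $\mS$ locally isomorphic to $M$ is isomorphic to $M$.
\item $M$ is compactly generated exactly when $\norma_{\Sym(d)}(D)=D$.
\item The index of $M$ in $\acomm(M)$ is at most $2$.
\item If $D$ is reduced, then $\acomm(M)=F_{d,k}\cdot A_k$ and $F_{d,k}\cap A_k=1$. Here the Higman--Thompson group $F_{d,k}$ is discrete, while $A_k$ is open, non-compact and locally elliptic.
\end{enumerate}
\end{theoremintro}

\textbf{Locally elliptic} means that each compact subset lies in a compact subgroup. Part (iv) is stated in \cite{CD} for all $D$. However, with the subgroups defined there, it fails whenever $D$ is not reduced (Remark~\ref{rem:reduced}). In that case it holds after $D$ is replaced by a reduced group with the same $W(D)$.

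In \cite{CD}, Theorems~\ref{C} and~\ref{D} rest on results of R\"over \cite{Rover} and Lavreniuk--Nekrashevych \cite{LN} about branch groups. We prove what is needed directly. Apart from elementary tree theory, we quote only formal properties of $\acomm(G)$, the description of edge stabilisers in $U(F)^+$, and Higman's theorem on the groups $V_{d,k}$. The proofs of Theorems~\ref{A} and~\ref{B} are complete by the end of Section~\ref{sec:rigid}, and Section~\ref{sec:wreath} does not depend on them.

\section{Preliminaries}

We use standard facts from \cite[Chapter~I]{Serre}. Finitely many pairwise intersecting subtrees have a common vertex. A product of two elliptic automorphisms with disjoint fixed trees is hyperbolic. An edge-transitive action without inversion splits the group as an amalgam.

Let $G\in\mS$ be closed in $\Aut(T)$. The pointwise stabiliser $G_{(S)}$ of a finite non-empty set of vertices is compact, open and infinite. Simplicity gives:
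\begin{equation}\label{eq:normal}
G \text{ has no proper open normal subgroup.}
\end{equation}
Hence $G$ is not compact, acts without inversion, and is generated by its vertex stabilisers.

Call a segment $[x,y]$ of positive length \textbf{movable} if $G_x$ moves its first edge and $G_y$ moves its last edge.

\begin{lemma}\label{lem:movable}
If $G$ is compactly generated, then $T$ contains a movable segment and $G$ contains a hyperbolic element.
\end{lemma}

\begin{proof}
Finitely many vertex stabilisers generate $G$. As $G$ fixes no vertex, two of them have disjoint fixed trees. The bridge $[x,y]$ between these trees is movable. If $a\in G_x$ moves its first edge and $b\in G_y$ its last, then $a$ and $b$ have disjoint fixed trees, so $ab$ is hyperbolic.
\end{proof}

\section{Independence and open subgroups}

\subsection{The independence property}
For a set $Y$ of vertices, let $R(Y)$ be the group of elements of $G$ fixing every vertex outside $Y$. Let $P$ be a finite segment of positive length and $\pi\colon T\to P$ the nearest point projection. The only form of Tits' property that we need is
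\begin{equation}\label{eq:P}
G_{(P)}=\prod_{c\in V(P)}R(\pi\inv(c)).
\end{equation}
In particular $G_e=R(Y)\times R(Y')$, where $Y,Y'$ are the half-trees on the two sides of an edge $e$.

\subsection{Few open subgroups}

\begin{proof}[Proof of Theorem~\ref{A}]
(i) $\Rightarrow$ (ii). Let $P=[x,y]$ be a shortest movable segment. The stabiliser of an interior vertex fixes both adjacent edges of $P$, for otherwise a subsegment would be movable. So all edges of $P$ have the same stabiliser $C$.

Take any subgroups with $C\lneq A\leq G_x$ and $C\lneq B\leq G_y$. Subdivide the Bass--Serre tree of $A*_CB$ and map it equivariantly to $T$, sending the base edge onto $P$. This map is locally injective, hence injective. Its image $S=\la A,B\ra P$ is unbounded, so the open subgroup $\la A,B\ra$ is not compact and equals $G$. Thus $S$ is $G$-invariant, and $S=T$.

Interior vertices of $P$ have valence $2$ in $S$, so $P$ is a single edge and $G$ is edge-transitive. Moreover $A$ is transitive on $E(x)$ and contains the edge stabiliser $C$, so $A=G_x$. As $A$ was arbitrary, $C$ is maximal in $G_x$. Hence $G_x$ is primitive on $E(x)$, and the same holds for $y$.

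\smallskip
(ii) $\Rightarrow$ (i). The action is edge-transitive, so $G=G_x*_{G_e}G_y$ for every edge $e=\{x,y\}$. If $G_e$ were normal in $G_x$, then killing $G_y$ would map $G$ onto $G_x/G_e$, contrary to \eqref{eq:normal}. Being maximal, $G_e$ is therefore self-normalising in $G_x$. So distinct edges at $x$ have distinct stabilisers, and any two of these generate $G_x$.

Let $H$ be open and non-compact. It contains $G_{(S)}$ for some ball $S$. Its orbits are unbounded, so it contains $G_{(S')}$ for a translate $S'$ at distance at least $3$ from $S$. If an edge $e$ separates $S$ from $S'$, then each factor of $G_e=R(Y)\times R(Y')$ fixes one of the balls pointwise, whence $G_e\leq H$. Three consecutive such edges show that $H$ contains the stabilisers of two adjacent vertices. These generate $G$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{The group of germs}
The \textbf{quasi-centre} $\QZ(G)$ is the set of elements with open centraliser. It contains every discrete normal subgroup. We use the following formal facts \cite[Propositions~3.2, 3.3 and~3.7]{BEW}. If $G$ is t.d.l.c.\ and $\QZ(G)=1$, then conjugation embeds $G$ as an open subgroup of the t.d.l.c.\ group $\acomm(G)$, whose quasi-centre is trivial; and $G$ is rigid if and only if it is normal in $\acomm(G)$.

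\subsection{A germ which does not extend}
Let $G$ be as in Theorem~\ref{B}. By Lemma~\ref{lem:movable}, it contains a hyperbolic element $t$. Let $\ell$ be its axis and $\lambda>0$ its translation length.

\begin{lemma}\label{lem:half}
Some half-tree $Y$ disjoint from $\ell$ has $R(Y)$ infinite. Moreover $\QZ(G)=1$.
\end{lemma}

\begin{proof}
An edge of $\ell$ has infinite stabiliser, so $R(Y_0)$ is infinite for one of its two half-trees $Y_0$. Inverting $t$ if necessary, assume that $Y_0$ contains the attracting end $\xi$ of $t$. For $g\in G$, the half-trees $Y=gt^nY_0$ shrink to $g\xi$, and each has $R(Y)$ infinite.

The group $G$ does not fix $\xi$, since the Busemann character $G\to\ZZ$ would contradict \eqref{eq:normal}. By simplicity, $G$ acts faithfully on the orbit $G\xi$. In particular $t$ moves some $g\xi$, which is then not an end of $\ell$. This gives the first assertion.

Likewise, any $a\neq1$ moves some $Y=gt^nY_0$ off itself, and so commutes with no non-trivial element of $R(Y)$. The infinite compact group $R(Y)$ meets every open subgroup non-trivially, so $a\notin\QZ(G)$.
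\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\pi$ be the projection to $\ell$. By Lemma~\ref{lem:half}, the group $R_0=R(\pi\inv(c))$ is infinite for some vertex $c\in\ell$. Put $R_i=t^iR_0t^{-i}$, and take a segment $P\subset\ell$ with $c,tc,t^2c$ in its interior. By \eqref{eq:P},
\[ G_{(P)}=R_0\times R_1\times R_2\times K \]
for some compact group $K$. Let $\sigma$ be the automorphism of $G_{(P)}$ which is trivial on $R_0\times K$, is conjugation by $t$ on $R_1$, and is conjugation by $t\inv$ on $R_2$.

Suppose that $\alpha\in\Aut(G)$ agrees with $\sigma$ on an open subgroup. Choose $1\neq r_0\in R_0$ so close to $1$ that this subgroup contains $r_i=t^ir_0t^{-i}$ for $i=0,1,2$. Then $\alpha$ fixes $r_0$ and exchanges $r_1$ with $r_2$. Since $t$ conjugates the pair $(r_0,r_1)$ to $(r_1,r_2)$,
\[ \alpha(t) \text{ conjugates } (r_0,r_2) \text{ to } (r_2,r_1). \]
Let $S_i\subseteq\pi\inv(t^ic)$ be the set of vertices moved by $r_i$, and put $\delta=\dist(S_0,c)$. The isometry $\alpha(t)$ maps $(S_0,S_2)$ to $(S_2,S_1)$, although
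\[ \dist(S_0,S_2)=2\delta+2\lambda \qquad\text{and}\qquad \dist(S_2,S_1)=2\delta+\lambda. \]
So the germ of $\sigma$ does not extend, and $G$ is not rigid.

The last assertion now follows as in \cite{BEW, CD}. The normal closure $M$ of $G$ in $\acomm(G)$ is open and normal, hence rigid, and so $M\not\cong G$. A non-trivial closed normal subgroup of $M$ is not discrete, since $\QZ(M)=1$. It therefore meets each conjugate of $G$ non-trivially, and so contains it. Thus $M\in\mS$.
\end{proof}

\section{Commensurators of iterated wreath products}\label{sec:wreath}

\subsection{Cylinders, blocks and the normaliser}
Put $\Omega=\{1,\dots,d\}^\NN$. An automorphism $g$ of the rooted tree of finite words satisfies $g(v\xi)=g(v)\,g|_v(\xi)$, where $g|_v$ is its \textbf{section} at $v$. The permutation of the first letter induced by $g|_v$ is its \textbf{local action} at $v$. The group $W=W(D)$ consists of the automorphisms with all local actions in $D$. It is transitive on $\Omega$, and it is not soluble.

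Put $X=\{1,\dots,k\}\times\Omega$, identified with $\Omega$ when $k=1$. A word $v$ of \textbf{level} $n$ is a letter from $\{1,\dots,k\}$ followed by $n$ letters from $\{1,\dots,d\}$; it defines the \textbf{cylinder} $C_v=v\Omega$. If $H$ acts on $\Omega$, let $H[v]$ be its copy acting on $C_v$ and trivially elsewhere. The products $U_n$ of the groups $W[v]$ of level $n$ form a basis of identity neighbourhoods in $U_0=W^k$. Note that $W[v]$ contains every element of $U_0$ supported in $C_v$, and that the stabiliser of $C_v$ in $U_0$ acts on $C_v$ as $W[v]$.

We write $[a,b]=aba\inv b\inv$ and use the classical double commutator trick:
\begin{equation}\label{eq:comm}
\begin{gathered}
\text{if $K$ is supported in $Z$ and normalises $H$,}\\
\text{and $hZ\cap Z=\varnothing$ for some $h\in H$, then $[K,K]\leq H$.}
\end{gathered}
\end{equation}
Indeed, $[a,b]=[[a,h],b]$ for $a,b\in K$.

A \textbf{block} is a non-empty clopen subset of $\Omega$ whose $W$-translates are pairwise equal or disjoint.

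\begin{lemma}\label{lem:blocks}
\begin{enumerate}[\rm (i)]
\item Two commuting normal subgroups of an open subgroup of $W^k$ move no common point.
\item Let $Y$ be a block with $m$ translates, and let the smallest cylinder containing $Y$ have level $n$. Then $d^n\leq m<d^{n+1}$, and $m=d^n$ only if $Y$ is that cylinder.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, by \eqref{eq:comm}, both contain the non-abelian group $[W[v],W[v]]$ for a small cylinder $C_v$ around that point.

(ii) Let $C_u$ be the cylinder. Each $W[ui]$ fixes a point of $Y$, so it preserves $Y$. Hence $Y$ is a union of at least two of the sets $C_{ui}$. On the other hand, $Y$ has uniform measure $1/m$.
\end{proof}

Let $N$ be the normaliser of $W$ in the homeomorphism group of $\Omega$, and put $Q=\norma_{\Sym(d)}(D)/D$. The computation below is essentially the one in \cite[\S6.2]{CD}.

\begin{lemma}\label{lem:N}
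The group $N$ consists of the tree automorphisms whose local actions on each level $n$ lie in a single coset $a_n\in Q$. The map $g\mapsto(a_n)$ induces an isomorphism $N/W\cong Q^\NN$.
\end{lemma}

\begin{proof}
These automorphisms form a group which maps onto $Q^\NN$ with kernel $W$, so they lie in $N$. Conversely, $g\in N$ permutes the blocks with $d^n$ translates, so it is a tree automorphism by Lemma~\ref{lem:blocks}(ii). Its local action at the root normalises $D$, and its sections $g|_i$ lie in $N$. Let $s\in D$ act on the first letter only. The element $gsg\inv\in W$ has sections $g|_{s(i)}(g|_i)\inv$, so all the $g|_i$ are congruent modulo $W$. Induction on $n$ finishes the proof.
\end{proof}

Thus $Q$ is trivial if and only if $N=W$, a condition which depends only on $W$ as a group of homeomorphisms. In proving Theorem~\ref{D} we may therefore assume that $D$ is reduced, and we do so.

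\subsection{Germs and Higman--Thompson groups}
Let $L$ be the group of homeomorphisms of $X$ of the form
\begin{equation}\label{eq:table}
v_i\xi\mapsto w_i\,g_i(\xi) \qquad (g_i\in N),
\end{equation}
where $(C_{v_i})$ and $(C_{w_i})$ are partitions of $X$ into the same finite number of cylinders. Such a description can be refined at will, because sections of elements of $N$ lie in $N$. The elements with all $g_i=1$ form the Higman--Thompson group $V=V_{d,k}$, and those of them which preserve the lexicographic order form $F_{d,k}$. The elements of $L$ for which $v_i$ and $w_i$ have equal levels form $A_k$.

\begin{prop}\label{prop:germs}
Conjugation gives an isomorphism $L\cong\acomm(W^k)$, and $\QZ(W^k)=1$.
\end{prop}

\begin{proof}
The map \eqref{eq:table} conjugates $\prod W[v_i]$ onto $\prod W[w_i]$, so it defines a germ. A homeomorphism centralising $U_n$ preserves the support $C_v$ of every $W[v]\leq U_n$, so it is trivial. It remains to realise an isomorphism $\varphi$ from some $U_{n_0}$ onto an open subgroup $U'\leq U_0$.

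\smallskip
\emph{Step 1: $\varphi$ is conjugation by a homeomorphism $f$.} This is a special case of the reconstruction results in \cite{Rover, LN}. Fix $n\geq n_0$. For $v$ of level $n$, let $Y_v$ be the set of points moved by $\varphi(W[v])$. The open group $\varphi(U_n)$ has clopen orbits, so by Lemma~\ref{lem:blocks}(i) the sets $Y_v$ partition $X$.

If $Y_v$ contained two orbits, the subgroups of $\varphi(U_n)$ supported in them would be non-trivial commuting normal subgroups of $\varphi(W[v])\cong W$. This contradicts Lemma~\ref{lem:blocks}(i), since a non-trivial normal subgroup of $W$ moves every point of $\Omega$. So the $Y_v$ are the orbits of $\varphi(U_n)$, and their diameters tend to $0$ as $n\to\infty$. As $Y_{vi}\subseteq Y_v$, there is a homeomorphism $f$ with $f(C_v)=Y_v$ for all $v$ of level at least $n_0$. From $\varphi(g)Y_v=Y_{gv}$ we get $\varphi(g)=fgf\inv$.

\smallskip
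\emph{Step 2: $f\in L$.} For every $v$ of large enough level, the smallest cylinder $C_u$ containing $Y_v$ satisfies $W[u]\leq U'$. Then $Y_v$ is a block of $W[u]$, and it has $e<d$ translates by Lemma~\ref{lem:blocks}(ii). The group $W[u]$ contains $\varphi(W[v])$, and the stabiliser of $Y_v$ in $U'$ acts on $Y_v$ as $\varphi(W[v])$. Hence, as groups of homeomorphisms,
\[ W\cong W[u]\cong W\wr E, \]
where $E\leq\Sym(e)$ is the transitive group induced on the translates.

Suppose that $e>1$. Iterating gives successively finer partitions of $\Omega$ into $e^j$ blocks, on which $W$ acts as the $j$-fold wreath power of $E$. Their diameters tend to $0$ by Lemma~\ref{lem:blocks}(ii). As $W$ is compact, they identify $W$ with $W(E)$, which is impossible since $D$ is reduced. So $e=1$, that is, $f(C_v)=C_u$ and $fW[v]f\inv=W[u]$. Therefore $f(v\xi)=u\,g(\xi)$ for some $g\in N$.
\end{proof}

We give $L$ the topology in which $U_0$ is open. By Higman's theorem (\cite{Higman}; see also \cite[\S4]{Brown}), $V$ is finitely generated and $V'=[V,V]$ is simple. If $d$ is even then $V'=V$. If $d$ is odd, $V'$ is the subgroup of index $2$ on which the permutation $v_i\mapsto w_i$ between the two ordered partitions is even.

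We note two consequences. A \textbf{transposition} exchanges two disjoint cylinders by replacing prefixes. It is a product of transpositions of arbitrarily small cylinders. So the transpositions generate an infinite normal subgroup of $V$, which contains an odd element if $d$ is odd, and hence is $V$. Secondly:
\begin{equation}\label{eq:trans}
\parbox{0.82\textwidth}{given two equally long lists of disjoint cylinders, neither covering $X$, some element of $V'$ carries one to the other by replacing prefixes.}
\end{equation}
Indeed, the two complements can be cut into equally many cylinders, and a transposition in a complement corrects the parity.

\subsection{The rigid simple group}
The three arguments in the next proof are adapted from Anderson \cite{Anderson}, Epstein \cite{Epstein} and Nekrashevych \cite{Nek}, in that order.

\begin{prop}\label{prop:M}
The group $M=[L,L]$ contains $W^k$, is abstractly simple, and has index at most $2$ in $L$.
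\end{prop}

\begin{proof}
Let $C_u\neq X$, and choose $t\in V$ with $t(u\xi)=u1\xi$. For $g\in W[u2]$, the product $p=\prod_{j\geq0}t^jgt^{-j}$ converges in $W[u]$, and $g=[p,t]$. By \eqref{eq:trans}, $M$ contains $W[v]$ whenever $C_v\neq X$. This gives $U_0\leq M$ if $k>1$. If $k=1$, we also need the permutations $s\in D$ of the first letter. Each is congruent modulo $V'$ to its copy in such a $W[v]$, and so lies in $M$.

Let $H\neq1$ be normal in $M$, and write $M_Z$ for the group of elements of $M$ supported in $Z$. By \eqref{eq:comm}, $H$ contains $[M_Z,M_Z]$ for some cylinder $Z$. By \eqref{eq:trans}, it does so for every clopen $Z\neq X$. Let $a,b\in L$ be supported in a clopen set $Y\neq X$. Choose $s,s'\in V$ such that $Y,sY,s'Y$ are disjoint, with union $Z\neq X$. Then
\[ [a,b]=\bigl[[a,s],[b,s']\bigr]\in[M_Z,M_Z]\leq H. \]
These commutators $[a,b]$ generate a normal subgroup $K$ of $L$. Now $L$ is generated by the groups $N[v]$ and the transpositions, using only cylinders of level at least $3$. Four such cylinders cannot cover $X$, so any two generators commute modulo $K$. Hence $M\leq K\leq H$.

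Finally, for $a\in Q^\NN$, let $\theta(a)\in L/M$ be the class of an element of $N[v]$ with image $a$, where $C_v\neq X$. By \eqref{eq:trans} and the first paragraph, $\theta$ is a well-defined homomorphism. Let $S$ be the shift of $Q^\NN$. Splitting $C_v$ into the $d$ sets $C_{vi}$ shows that $\theta(c)\theta(Sc)^{-d}$ lies in the image of $V$ for every $c$. Given $a$, there is $c$ with $c_n=a_nc_{n+1}^d$ for all $n$: solve backwards from $c_m=1$, and pass to a limit point as $m\to\infty$. Then $\theta(a)=\theta(c)\theta(Sc)^{-d}$. Thus $L=VM$, and $[L:M]\leq[V:V']\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The group $M$ is simple, open and normal in $L=\acomm(M)$. So it is rigid and belongs to $\mS$, and (iii) is part of Proposition~\ref{prop:M}.

(i) Let $H\in\mS$ be rigid and locally isomorphic to $M$. By uniqueness of extensions, $\QZ(H)$ is central, hence trivial. So $H$ embeds as an open normal subgroup of $L$. The group $H\cap M$ is open and normal in both $H$ and $M$, whence $H=M$.

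(ii) If $Q=1$, then $L=\la V,W^k\ra$ is compactly generated, and so is its open subgroup $M$ of finite index. If $Q\neq1$, then $W^k$ has uncountable index in $L$ by Lemma~\ref{lem:N}, and hence in $M$. Neither group is then $\sigma$-compact.

(iv) Write $g\in L$ in the form \eqref{eq:table}, with the $v_i$ running over a whole level. Some $f\in F_{d,k}$ maps the partition $(C_{v_i})$ onto $(C_{w_i})$ by replacing prefixes, and then $f\inv g\in A_k$. An element of $F_{d,k}\cap A_k$ permutes the cylinders of each large level and preserves their order, so it is trivial. As $A_k$ is open, $F_{d,k}$ is discrete. Lastly, $A_k$ is the strictly increasing union of the open groups $N\wr\Sym(kd^n)$. Each of these is an extension of the compact group $U_n$ by the locally finite group $Q^\NN\wr\Sym(kd^n)$. So $A_k$ is non-compact and locally elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
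The group $F_0$ is transitive, and an edge stabiliser in $G$ is isomorphic to $W(F_0)^2$ \cite[\S3.2]{BM}. So $\acomm(G)=L$, where $k=2$ and $D$ is a reduced group with $W(D)\cong W(F_0)$. Condition (i) is equivalent to compact generation of $M$, since $M$ is open and of finite index in $L$. So is (ii), by Theorem~\ref{D}(i), and so is (iii), by Theorem~\ref{D}(ii). The last assertion is Proposition~\ref{prop:M}.
\end{proof}

\begin{remark}\label{rem:reduced}
Step~1 above does not require $D$ to be reduced. It shows that $N=\Aut(W)$, so $A_k$ is the group given that name in \cite{CD}. Suppose that $W(D)\cong W(E)$ as groups of homeomorphisms, with $E$ of degree $e<d$. An example is $D=\Sym(2)\wr\Sym(2)$ and $E=\Sym(2)$. The isomorphism matches the uniform measures, these being the unique invariant probability measures. Some element of $V_{e,k}$ multiplies the measure by $e$ on an open set, whereas elements of $F_{d,k}\cdot A_k$ multiply it locally by powers of $d$. Distinct homeomorphisms induce distinct germs, so $\acomm(W^k)\neq F_{d,k}\cdot A_k$. The decomposition in Theorem~\ref{D}(iv) thus holds if and only if $D$ is reduced. By Lemma~\ref{lem:blocks}, every primitive group is reduced: a block with $1<e<d$ translates would give a system of imprimitivity for $D$.
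\end{remark}

\end{document}
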